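\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\scalar}[2]{(#1\mid #2)}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Weyl-Pedersen calculus on flat orbits]
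{A short proof of boundedness for\\ Weyl-Pedersen calculus on flat orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of I.~Belti\c t\u a and D.~Belti\c t\u a:
on a flat coadjoint orbit of a nilpotent Lie group, the invariant derivatives
of a symbol are all bounded if and only if their Weyl-Pedersen quantizations
are all bounded, and the two resulting topologies agree.
We cut the symbol by a partition of unity, majorize the pieces by translates
of one seminorm, and add them up by the orthogonality relations.
The converse follows by Fourier inversion.
The argument needs no factorization of the Dirac distribution, no convolutions
on the orbit, and no trace-class criterion.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of
\cite{BB12}, which concerns the Weyl-Pedersen calculus \cite{Pe94} on flat
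coadjoint orbits of nilpotent Lie groups.
For the Heisenberg group, the two halves of that theorem are the
Calder\'on-Vaillancourt theorem \cite{CV72} and the criterion of
Beals \cite{Be77}.

These classical results have many proofs: by trace-class operators
(\cite{Co75}, \cite{Ka76}), by analysis on the Heisenberg group (\cite{Ho80}),
by integration by parts (\cite{Hw87}), and by modulation spaces
(\cite{Sj94}, \cite{FL24}).
Estimates of the same kind exist for relative convolutions (\cite{Ki13}) and
for K\"ahlerian Lie groups (\cite{BG15}).
For an arbitrary flat orbit, the only proof we know is that of \cite{BB12}
(the result is surveyed in \cite{BBP12}).
There the Dirac distribution is factorized by means of the enveloping algebra,
so that a symbol becomes a finite sum of convolutions on the orbit.
The finitely differentiable factors are shown to give trace-class operators,
by the theory of smooth operators, and the convolutions are then identified
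with Kato's operator integrals.
The factorization is used a second time for the converse.

We replace this exact decomposition by an inequality.
There is a single seminorm $q$ on the representation space such that the
operator of every Schwartz symbol is majorized by a multiple of $q(f)q(h)$,
and such that the translates of $q^2$ integrate to a multiple of the squared
Hilbert norm. Boundedness then follows from a partition of unity.

Several ingredients are borrowed.
Averaging by the orthogonality relations is Kato's idea \cite{Ka76}, and it
also underlies \cite{BB12}.
Cutting symbols by partitions of unity in phase space is standard; see
\cite{BL89} and \cite{Sj94}.
The convergence of the series in Lemma~\ref{average} expresses the known
nuclearity of the space of smooth vectors (compare \cite{DNSZ15}); we prove it
directly, by adapting the classical argument that Sobolev embeddings are
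Hilbert-Schmidt.
The converse begins with uniform boundedness, as in \cite[Lemma~4.2]{BB12}
(see also \cite{Bo97}), and ends with the usual Fourier proof that a
distribution is smooth when its derivatives have a common finite order.

\subsection*{Statement of the main result}
Throughout, $G$ is a connected and simply connected nilpotent Lie group with
Lie algebra $\g$, and $\z$ is the center of $\g$.
We fix a coadjoint orbit $\Oc\subseteq\g^*$ which is generic and flat, that
is, $d:=\dim\Oc=\dim\g-\dim\z$.
Let $\pi\colon G\to\BB(\Hc)$ be a corresponding irreducible unitary
representation, $\Hc_\infty$ its space of smooth vectors, and $\Hc_{-\infty}$
the antidual of $\Hc_\infty$. For $b\in\Sc(\g)$ put
$$\pi(b)=\int_{\g}b(X)\pi(\exp X)\,\de X,\qquad
\check b(\xi)=\int_{\g}\ee^{\ie\dual{\xi}{X}}b(X)\,\de X .$$
As in \cite{BB12}, the Weyl-Pedersen calculus is the isomorphism of
topological vector spaces, constructed in \cite{Pe94} (see Th.~4.2.1 there),
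\begin{equation}\label{calculus}
\Op\colon\Sc'(\Oc)\to\Lc(\Hc_\infty,\Hc_{-\infty}),\qquad
\Op(\check b\vert_{\Oc})=\pi(b)\quad\text{for }b\in\Sc(\g).
\end{equation}
For a distribution $a$ on $\Oc$, the notation $\Op(a)\in\BB(\Hc)$ means that
$a$ is tempered and $\Op(a)$ extends to a bounded operator on $\Hc$.

Write $\Diff(\Oc)$ for the algebra of linear differential operators on $\Oc$
that commute with the coadjoint action.
Let $\Cc_b^\infty(\Oc)$ consist of the smooth functions $a$ for which all
seminorms $\norm{Da}_\infty$, $D\in\Diff(\Oc)$, are finite, and give it the
topology of these seminorms.

\begin{theorem}[{\cite[Th.~1.1]{BB12}}]\label{main}
A function $a\in C^\infty(\Oc)$ lies in $\Cc_b^\infty(\Oc)$ if and only if
$\Op(Da)\in\BB(\Hc)$ for all $D\in\Diff(\Oc)$.
The map $\Op\colon\Cc_b^\infty(\Oc)\to\BB(\Hc)$ is continuous, and the
seminorms $a\mapsto\norm{\Op(Da)}$, $D\in\Diff(\Oc)$, define the topology
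of $\Cc_b^\infty(\Oc)$.
\end{theorem}

We do not discuss the separate result \cite[Th.~4.4]{BB12} on Schatten ideals.

\subsection*{Outline of the paper}
Section~\ref{symbols} fixes the notation and reduces Theorem~\ref{main} to two
estimates. Section~\ref{majorant} constructs the seminorm $q$, and
Section~\ref{proofs} proves the estimates.
Section~\ref{heisenberg} illustrates the method on the Heisenberg group.

Besides \eqref{calculus}, which is needed to state the theorem, we quote only
the facts (A) and (B) below and standard real and functional analysis.
No result of \cite{BB12} is used.

\section{Symbols on the coadjoint orbit}\label{symbols}

Let $Z=\exp\z$ and $G_0=G/Z$. Fix $\xi_0\in\Oc$ and abbreviate
$g\xi=\Ad_G^*(g)\xi$. The following two facts express the flatness of $\Oc$
(see \cite{MW73} or \cite[Sect.~4.5]{CG90}).
\begin{itemize}
\item[(A)] The orbit is the affine space $\xi_0+\z^\perp$, and
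$g\mapsto g\xi_0$ is a diffeomorphism $G_0\to\Oc$.
\item[(B)] For a suitable Haar measure $\de g$ on $G_0$ and all
$v,v',f,f'\in\Hc$,
$$\int_{G_0}\scalar{\pi(g)v}{f}\,\overline{\scalar{\pi(g)v'}{f'}}\,\de g
=\scalar{v}{v'}\,\overline{\scalar{f}{f'}} .$$
\end{itemize}
Since $\pi(Z)$ consists of scalars of modulus one, this integrand is well
defined on $G_0$, and so are the similar expressions below.
We identify $\Oc$ with $\RR^d$ by affine coordinates; partial derivatives and
Fourier transforms on $\Oc$ refer to these coordinates.
The letter $C$ denotes constants that are independent of the symbols and
vectors being estimated.

Multiplying by a fixed cutoff in the directions transverse to $\Oc$, we extend
each $\varphi\in\Sc(\Oc)$ to a Schwartz function on $\g^*$, which we write as
$\check b_\varphi$. This gives a continuous linear map
\begin{equation}\label{lift}
\Sc(\Oc)\to\Sc(\g),\quad\varphi\mapsto b_\varphi,
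\qquad\text{with }\ \Op(\varphi)=\pi(b_\varphi).
\end{equation}
For a function or distribution $a$ on $\Oc$ put $a^g(\xi)=a(g\xi)$. Then
\begin{equation}\label{covariance}
D(a^g)=(Da)^g,\qquad \Op(a^g)=\pi(g)^{-1}\Op(a)\pi(g)
\end{equation}
for $D\in\Diff(\Oc)$, where $a$ is tempered in the second formula.
The first formula is the invariance of $D$.
For $a\in\Sc(\Oc)$ the second one follows from \eqref{calculus} by the
measure-preserving substitution $X\mapsto\Ad_G(g)X$, and it extends to
$\Sc'(\Oc)$ by density.

\begin{lemma}\label{frame}
Every differential operator on $\Oc$ with coefficients in $C_0^\infty(\Oc)$ is
a finite sum $\sum_j\psi_jD_j$ with $\psi_j\in C_0^\infty(\Oc)$ and
$D_j\in\Diff(\Oc)$.
\end{lemma}

\begin{proof}
By (A), a basis of left-invariant vector fields on $G_0$ gives vector fields
$V_1,\dots,V_d\in\Diff(\Oc)$ that form a basis of every tangent space.
Each $\partial_i$ is thus a combination of the $V_k$ with smooth coefficients.
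By the Leibniz rule, each $\partial^\alpha$ is a combination, with smooth
coefficients, of products of at most $|\alpha|$ of the $V_k$.
\end{proof}

We split Theorem~\ref{main} into an estimate of Calder\'on-Vaillancourt type
and an estimate of Beals type.

\begin{theorem}\label{upper}
There are a finite set $\Fc\subset\Diff(\Oc)$ and a constant $C$ such that
every $a\in\Cc_b^\infty(\Oc)$ satisfies $\Op(a)\in\BB(\Hc)$ and
$$\norm{\Op(a)}\le C\max_{D\in\Fc}\norm{Da}_\infty .$$
\end{theorem}

\begin{theorem}\label{lower}
There are a finite set $\Fc'\subset\Diff(\Oc)$ and a constant $C$ with the
following property. If $a$ is a distribution on $\Oc$ and
$\Op(Da)\in\BB(\Hc)$ for all $D\in\Fc'$, then $a$ is a continuous function and
$$\norm{a}_\infty\le C\max_{D\in\Fc'}\norm{\Op(Da)} .$$
\end{theorem}

Since $\Diff(\Oc)$ is an algebra, both estimates can be applied to $Da$ in
place of $a$, for any $D\in\Diff(\Oc)$.
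This gives the two implications in Theorem~\ref{main} and shows that each of
its two families of seminorms dominates the other.
The continuity of $\Op$ is Theorem~\ref{upper} itself.

\section{A majorant for the operator calculus}\label{majorant}

Let $X_1,\dots,X_n$ be a basis of $\g$.
In this section $I=(i_1,\dots,i_k)$ runs over the finitely many words in
$1,\dots,n$ of length $0\le k\le n$.
We write $X_I=X_{i_1}\cdots X_{i_k}$ for the corresponding left-invariant
differential operator on $G$, and
$\pi_I=\de\pi(X_{i_1})\cdots\de\pi(X_{i_k})$.
The empty word gives the identity.

\begin{definition}
Equip $\Hc_\infty$ with the scalar product
$$\scalar{v}{v'}_+=\sum_I\scalar{\pi_Iv}{\pi_Iv'},$$
so that $\norm{v}\le\norm{v}_+$.
This pre-Hilbert space is separable, because it embeds isometrically in a
finite sum of copies of $\Hc$.
Choose in it an orthonormal sequence $(e_j)$ with dense span, and set
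$$q(f)=\Bigl(\sum_j|\scalar{f}{e_j}|^2\Bigr)^{1/2},\qquad f\in\Hc .$$
\end{definition}

\begin{lemma}\label{average}
The sum $S=\sum_j\norm{e_j}^2$ is finite. Hence $q$ is finite, and
$$\int_{G_0}q(\pi(g)^{-1}f)^2\,\de g=S\norm{f}^2\qquad\text{for all }f\in\Hc .$$
\end{lemma}

\begin{proof}
Fix a compact neighborhood $K$ of $1\in G$.
Since the $X_i$ form a frame and $n>n/2$, the Sobolev inequality on $\RR^n$
gives
$$|F(1)|^2\le C\sum_I\int_K|X_IF|^2\qquad\text{for all }F\in C^\infty(G).$$
Take $F(g)=\sum_{j\le N}\scalar{\pi(g)e_j}{e_j}$.
Then $X_IF(g)=\sum_{j\le N}\scalar{\pi(g)\pi_Ie_j}{e_j}$.
The modulus of this function is $Z$-invariant, so after changing $C$ we may
integrate over $G_0$ instead of $K$. By (B),
$$F(1)^2\le C\sum_I\int_{G_0}|X_IF|^2\,\de g
=C\sum_{j,k\le N}\scalar{e_j}{e_k}_+\,\overline{\scalar{e_j}{e_k}}
=C\,F(1).$$
Thus $\sum_{j\le N}\norm{e_j}^2=F(1)\le C$, with $C$ independent of $N$.
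The integral formula follows by applying (B) to each term of
$q(\pi(g)^{-1}f)^2=\sum_j|\scalar{\pi(g)e_j}{f}|^2$.
\end{proof}

\begin{lemma}\label{domination}
There is a continuous seminorm $p$ on $\Sc(\Oc)$ such that
$$|\scalar{\Op(\varphi)f}{h}|\le p(\varphi)\,q(f)\,q(h)
\qquad\text{for all }\varphi\in\Sc(\Oc)\text{ and }f,h\in\Hc .$$
\end{lemma}

\begin{proof}
Expanding $v\in\Hc_\infty$ in the $e_j$ and using the Cauchy-Schwarz
inequality, we get
\begin{equation}\label{duality}
|\scalar{v}{f}|\le\norm{v}_+\,q(f).
\end{equation}
Let $b\in\Sc(\g)$. Then $\pi(b)^*=\pi(b^*)$, where $b^*(X)=\overline{b(-X)}$.
Moreover $\pi(g)\pi(b)$ is the image under $\pi$ of the left translate of $b$.
Differentiating in $g$, we see that $\pi(b)\Hc\subseteq\Hc_\infty$ and
$\pi_I\pi(b)=\pi(L_Ib)$, where $L_I$ is a right-invariant differential
operator. It has polynomial coefficients, so it is continuous on $\Sc(\g)$.
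Hence
$$\norm{\pi(b)v}_+\le\nu(b)\norm{v},\qquad\text{where }\
\nu(b)=\sum_I\norm{L_Ib}_{L^1}.$$
By \eqref{duality},
$$\norm{\pi(b)f}=\sup_{\norm{v}\le1}|\scalar{\pi(b^*)v}{f}|\le\nu(b^*)\,q(f).$$
Using \eqref{duality} once more, and then the last estimate for each $L_Ib$,
we obtain
$$|\scalar{\pi(b)f}{h}|\le\sum_I\norm{\pi(L_Ib)f}\,q(h)
\le\sum_I\nu((L_Ib)^*)\,q(f)\,q(h).$$
By \eqref{lift}, we can take $p(\varphi)=\sum_I\nu((L_Ib_\varphi)^*)$.
\end{proof}

\section{Proofs of the main estimates}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{upper}]
By (A) we can choose $0\le\chi\in C_0^\infty(\Oc)$ with
$\int_{G_0}\chi(g^{-1}\xi_0)\,\de g=1$. Put $\chi_g(\xi)=\chi(g^{-1}\xi)$.
The action is transitive and $\de g$ is left invariant, so
$\int_{G_0}\chi_g\,\de g=1$ on all of $\Oc$.

On functions supported in the support of $\chi$, the seminorm $p$ is bounded
by finitely many of the seminorms $\norm{\partial^\alpha\,\cdot\,}_\infty$.
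Apply Lemma~\ref{frame} to the corresponding operators
$c\mapsto\partial^\alpha(\chi c)$.
This gives a finite set $\Fc\subset\Diff(\Oc)$ such that, for all
$a\in\Cc_b^\infty(\Oc)$ and $g\in G_0$,
$$p(\chi a^g)\le C\max_{D\in\Fc}\norm{D(a^g)}_\infty
=C\max_{D\in\Fc}\norm{Da}_\infty=:M .$$

Let $f,h\in\Hc_\infty$. The functional $c\mapsto\scalar{\Op(c)f}{h}$ is
continuous on $\Sc'(\Oc)$, so it is given by pairing with a Schwartz function.
Since $a$ is bounded, Fubini's theorem and \eqref{covariance} give
$$\scalar{\Op(a)f}{h}=\int_{G_0}\scalar{\Op(\chi_ga)f}{h}\,\de g
=\int_{G_0}\scalar{\Op(\chi a^g)\pi(g)^{-1}f}{\pi(g)^{-1}h}\,\de g .$$
By Lemma~\ref{domination}, the Cauchy-Schwarz inequality and
Lemma~\ref{average},
$$|\scalar{\Op(a)f}{h}|\le M\int_{G_0}q(\pi(g)^{-1}f)\,q(\pi(g)^{-1}h)\,\de g
\le MS\norm{f}\,\norm{h}.$$
As $\Hc_\infty$ is dense in $\Hc$, this proves the theorem.
\end{proof}

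\begin{proof}[Proof of Theorem~\ref{lower}]
The unit ball of $\BB(\Hc)$ is bounded in $\Lc(\Hc_\infty,\Hc_{-\infty})$.
Its preimage under the isomorphism $\Op$ is therefore bounded in $\Sc'(\Oc)$,
and hence equicontinuous by the Banach-Steinhaus theorem.
So there is a Schwartz seminorm $r$, involving derivatives up to some order
$m$, with $|\dual{c}{\varphi}|\le r(\varphi)\norm{\Op(c)}$ whenever
$\Op(c)\in\BB(\Hc)$ and $\varphi\in\Sc(\Oc)$.
Taking $\varphi(\xi)=\psi(\xi)\ee^{-\ie y\cdot\xi}$ with
$\psi\in C_0^\infty(\Oc)$, we get
\begin{equation}\label{fourier}
|\widehat{\psi c}\,(y)|\le C_\psi(1+|y|)^m\norm{\Op(c)},\qquad y\in\RR^d .
\end{equation}

Fix an integer $k$ with $2k>m+d$, and $\theta\in C_0^\infty(\Oc)$ equal to $1$
near $\xi_0$. By Lemma~\ref{frame}, there is a finite sum such that
$$(1-\Delta)^k(\theta a)=\sum_j\psi_jD_ja$$
for every distribution $a$. Let $\Fc'$ be the set of these $D_j$, and suppose
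that $M:=\max_j\norm{\Op(D_ja)}$ is finite.
Taking Fourier transforms and using \eqref{fourier}, we obtain
$$|\widehat{\theta a}\,(y)|\le CM\,(1+|y|)^{m-2k}.$$
The right-hand side is integrable. By Fourier inversion, $a$ is continuous
near $\xi_0$ and $|a(\xi_0)|\le CM$.
By \eqref{covariance}, replacing $a$ by $a^g$ does not change $M$.
Hence $a$ is continuous near every point $g\xi_0$ of $\Oc$, and
$|a(g\xi_0)|\le CM$.
\end{proof}

This completes the proof of Theorem~\ref{main}.
The smoothness of $a$ need not be assumed there.
Indeed, if $a$ is a distribution and all $\Op(Da)$ are bounded, then all $Da$
are continuous by Theorem~\ref{lower}.
By Lemma~\ref{frame}, so are all $\partial^\alpha a$.

\section{Illustration on the Heisenberg group}\label{heisenberg}

For the Schr\"odinger representation on $L^2(\RR^l)$, the group
$G_0=\RR^{2l}$ acts on $\Oc$ by translations, and $\Op$ is the Weyl calculus.
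Here the objects of Section~\ref{majorant} can be replaced by explicit ones.
The operator $\Lambda=(|x|^2-\Delta)^l$ has a Hilbert-Schmidt inverse, and the
conclusions of Lemmas \ref{average} and~\ref{domination} hold with
$$q(f)=\norm{\Lambda^{-1}f},\qquad S=\mathrm{Tr}\,\Lambda^{-2},\qquad
p(\varphi)=\norm{\Lambda\,\Op(\varphi)\,\Lambda}.$$
For a real symbol $a$, the proof of Theorem~\ref{upper} then amounts to
integrating the operator inequalities
$$\pm\,\Op(\chi_ga)\le M\,\pi(g)\Lambda^{-2}\pi(g)^{-1}$$
over phase space, which gives $\pm\,\Op(a)\le MS$.

\end{document}
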